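# A short proof of the minimax lower bound for treatment effects with discrete covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confounding adjustment in observational studies often involves a discrete covariate whose number of categories $d$ is large relative to the sample size $n$. Zeng, Balakrishnan, Han and Kennedy showed that for $d\lesssim n\log n$, the minimax mean squared error for the average treatment effect is at least of order $\frac{d^2}{n^2\log^2 n}+\frac1n$. In this work we give a short, self-contained proof of their theorem. We write the bias of an arbitrary estimator as a rational function and evaluate it at a complex parameter value where one category has no treated units. A single residue calculation carries the resulting bias back to the model. The proof needs no polynomial approximation, moment matching, Poissonization or concentration inequality. It also gives a finite-sample bound with explicit dependence on the positivity constant.

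## 1 Introduction

To estimate a causal effect from observational data, one compares treated and untreated subjects who share the same covariates. When the covariates are discrete with many categories, most categories contain few subjects, and many contain no treated subject at all. It is then natural to ask how many categories can be adjusted for with a given sample size.

Zeng et al. (2024) studied this question under a positivity assumption. With $n$ observations and $d$ categories, they bounded the mean squared error of the usual estimators of the average treatment effect (ATE) by a multiple of $d^2/n^2+1/n$. Their main result, Theorem 2 of that paper, is a minimax lower bound of order $d^2/(n\log n)^2+1/n$. Recently Tan and Syrgkanis (2026) reported an estimator attaining this rate. They take the lower bound from Zeng et al. (2024), whose proof is the only one we know of.

That proof uses the moment matching method (Lepski et al., 1999; Jiao et al., 2015; Wu and Yang, 2016, 2019) and has several stages. It first passes to a Poisson model in which the probabilities sum only approximately to one. It then bounds a best approximation error from below using Ditzian–Totik moduli of smoothness, obtains two priors by duality, and corrects their means by a change of measure. Finally it bounds the total variation distance between trivariate Poisson mixtures, and conditions the priors on events where the total mass and the estimand concentrate.

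Our work is related to two other lines of research. For entropy estimation, Valiant and Valiant (2011) and Wang (2026) construct moment-matching distributions explicitly. Constructions of this kind can replace the duality step, but one still has to reduce to a Poisson model and analyze a testing problem there. Closer in technique, Polyanskiy et al. (2017) and Polyanskiy and Wu (2019) use complex analysis in population recovery and unseen species problems, in order to evaluate the moduli of continuity arising in Le Cam's method. We apply complex analysis directly to the bias of an estimator in the original sampling model.

Specifically, our contributions are as follows:

1. We prove the lower bound of Zeng et al. (2024) over its whole range. The only tools are the residue theorem and the inequalities of Jensen and Cauchy–Schwarz, and none of the stages listed above is needed.
2. We obtain it from a finite-sample bound on the bias of every estimator with values in $[0,1]$. This bound remains informative when the positivity constant shrinks with $n$.

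Section 2 introduces the model. Section 3.1 states the bias bound and explains the idea behind it, and Section 3.2 gives the minimax lower bound. Section 4 concludes. Complete proofs are in the appendix.

## 2 Setup and Notation

In this section we recall the model and the estimands of Zeng et al. (2024).

### 2.1 Data Generating Process

The data are $n$ independent copies of $O=(X,A,Y)$, with covariate $X\in[d]=\{1,\dots,d\}$, treatment $A\in\{0,1\}$ and outcome $Y\in\{0,1\}$. The distribution $\mathbb P$ of $O$ is specified by
$$
p_k=\mathbb P(X=k),\qquad \pi_k=\mathbb P(A=1\mid X=k),\qquad \mu_{ak}=\mathbb P(Y=1\mid X=k,A=a).
$$
For $\epsilon\in(0,1/2)$, the model $\mathcal D(\epsilon)$ consists of all such distributions satisfying the positivity condition $\epsilon\le\pi_k\le1-\epsilon$ for every $k$. Some $p_k$ may be zero.

### 2.2 Causal Estimands and Other Notation

Define
$$
\psi_a=\sum_{k=1}^d p_k\mu_{ak},\qquad \psi=\psi_1-\psi_0 .
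$$
Under consistency and no unmeasured confounding, $\psi_a$ is the mean potential outcome under treatment $a$, and $\psi$ is the ATE. These two assumptions matter only for interpretation. The minimax risk for $\psi_1$ is
$$
R^*(d,n)=\inf_{\widehat\psi_1}\ \sup_{\mathbb P\in\mathcal D(\epsilon)}\mathbb E_{\mathbb P}\big[(\widehat\psi_1-\psi_1)^2\big].
$$
Averaging out any external randomization and truncating to $[0,1]$ cannot increase the risk. We therefore consider only estimators that are functions of the sample with values in $[0,1]$.

We write $a_n\lesssim b_n$, or $b_n\gtrsim a_n$, if $a_n\le Cb_n$ for a constant $C$ and all large $n$. The imaginary unit is $i$, and $\pi$ without a subscript is the usual constant.

## 3 Average Treatment Effects

In this section we first bound the worst-case bias of an arbitrary estimator of $\psi_1$, and then deduce the minimax lower bound.

### 3.1 Worst-case Bias

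The plug-in estimator is biased because some categories contain no treated unit. The following proposition limits how much of this bias another estimator can remove.

**Proposition 1.** *Let $n\ge1$, $d\ge2$, $\epsilon\in(0,1/2)$ and $L\ge2$, and set $r=8n\epsilon L+2\epsilon L^2$. Every estimator $\widehat\psi_1$ with values in $[0,1]$ satisfies*
$$
\sup_{\mathbb P\in\mathcal D(\epsilon)}\big|\mathbb E_{\mathbb P}[\widehat\psi_1]-\psi_1\big|\ \ge\ \frac{d-1}{2}\left\{\frac{1-2\epsilon}{2e\,(r+2d)}-3e^{-L/2}\right\}. \tag{1}
$$

The idea is as follows. We give the treated and untreated cells of a category the weights
$$
\epsilon+\epsilon t^2\qquad\text{and}\qquad 1-\epsilon+\epsilon t^2,
$$
and divide all weights by their total, which is of order $r+d$. Positivity holds for every real $t$. At $t=i$, however, the treated cell has weight zero while the category still has weight $1-2\epsilon$. Switching the treated outcome of this category from $0$ to $1$ then changes the estimand but not the likelihood. So at $t=i$ the switch changes the bias of every estimator by an amount of order $1/(r+d)$.

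The residue theorem expresses this value at $t=i$ as an oscillating average over real $t$, up to an error of order $e^{-L/2}$. For $L=4\log n$ and $d\lesssim n\log n$ the error is negligible, and each category contributes order $1/(n\log n)$. Treating the categories one at a time adds up these contributions.

Several ingredients have precedents. Zeng et al. (2024) also use one extra category to hold the remaining mass, and a one-parameter family whose treated mass would vanish just outside the permitted range. Priors that correlate the outcome regression with the propensity score go back to Robins and Ritov (1997). Oscillating perturbations are standard in lower bounds for deconvolution (Fan, 1991). Inserting a damping factor into Cauchy's formula is Carleman's device (see Aizenberg, 1993), and changing one coordinate at a time is the usual hybrid argument.

### 3.2 Minimax Lower Bound

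The mean squared error is at least the squared bias. Combining Proposition 1 with the usual two-point bound gives the main theorem.

**Theorem 1** (Zeng et al., 2024, Theorem 2). *Fix $\epsilon\in(0,1/2)$ and $C>0$. There are constants $c>0$ and $n_0$, depending only on $\epsilon$ and $C$, such that for all $n\ge n_0$ and $1\le d\le Cn\log n$,*
$$
R^*(d,n)\ \ge\ c\left\{\left(\frac{d}{n\log n}\right)^2+\frac1n\right\}.
$$

All distributions in the proof have $\mu_{0k}=0$ for every $k$, so that $\psi=\psi_1$. The same bound therefore holds for the ATE. It holds for $\psi_0$ by exchanging the treatment labels.

**Remark 1.** Proposition 1 also covers weak positivity. Let $\epsilon\le1/4$, $N=n\epsilon\ge2$ and $2\le d\le N\log N$. Taking $L=4\log N$ gives $r+2d\le42N\log N$, so the expression in braces in (1) is at least $1/(168eN\log N)-3/N^2$. Together with the two-point bound (7) in the appendix, this yields
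$$
R^*(d,n)\ \ge\ c\left\{\left(\frac{d}{n\epsilon\log(n\epsilon)}\right)^2+\frac1{n\epsilon}\right\}\qquad\text{whenever } n\epsilon\ge N_0,
$$
where $c>0$ and $N_0$ are now absolute constants. Up to the logarithm, this matches the upper bound of order $d^2/(n\epsilon)^2+1/(n\epsilon)$ in Theorem 1 of Zeng et al. (2024), including its dependence on $\epsilon$.

## 4 Discussion

In this paper we derived the minimax lower bound for the ATE from the failure of identification at a complex parameter value. Three choices keep the argument short. Dividing the weights by their total gives exact probability distributions, so no relaxed or Poissonized model is needed. Comparing average biases, instead of testing two hypotheses, removes the need for the estimand to concentrate. Finally, one contour integral gives both the separation, through its residue, and the error term, through its upper edge.

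The argument uses the linearity of $\psi_1$ in the outcome regressions. It would be interesting to see whether it extends to other causal estimands with this property, such as time-varying or transported treatment effects.

# Appendix

## A Proof of Main Results

### A.1 Proof of Proposition 1

**Step 1: A submodel.** For $t\in\mathbb R^{d-1}$ and $s\in\{0,1\}^{d-1}$, let $W=r+\sum_{k<d}(1+2\epsilon t_k^2)$. Define a mass function for $(X,A,Y)$ by
$$
\begin{gathered}
\mathbb P_{t,s}(k,1,s_k)=\frac{\epsilon+\epsilon t_k^2}{W},\qquad
\mathbb P_{t,s}(k,0,0)=\frac{1-\epsilon+\epsilon t_k^2}{W}\qquad(k<d),\\
\mathbb P_{t,s}(d,1,0)=\mathbb P_{t,s}(d,0,0)=\frac{r}{2W},
\end{gathered}\tag{2}
$$
with no mass elsewhere. Then $\pi_d=1/2$ and $\mu_{1d}=0$, while for $k<d$,
$$
p_k=\frac{1+2\epsilon t_k^2}{W},\qquad \pi_k=\frac{\epsilon(1+t_k^2)}{1+2\epsilon t_k^2}\in[\epsilon,1/2],\qquad \mu_{1k}=s_k .
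$$
Hence $\mathbb P_{t,s}\in\mathcal D(\epsilon)$. Up to sign, the bias of $\widehat\psi_1$ at this distribution is
$$
B(t,s)=\sum_{k<d}s_kp_k-\sum_{o_1,\dots,o_n}\widehat\psi_1(o_1,\dots,o_n)\prod_{j=1}^n\mathbb P_{t,s}(o_j)\ \in[-1,1],
$$
where each $o_j$ ranges over $[d]\times\{0,1\}^2$.

**Step 2: Switching the outcome of one category.** Fix $k<d$ and all pairs $(t_\ell,s_\ell)$ with $\ell\ne k$. Put $t_k=z$, so that
$$
W=V+2\epsilon z^2,\qquad V=r+1+\sum_{\ell<d,\ \ell\ne k}(1+2\epsilon t_\ell^2).
$$
Let $Q_{z,1}$ and $Q_{z,0}$ be the functions (2) with $s_k=1$ and $s_k=0$. Switching $s_k$ from $0$ to $1$ changes $B$ by
$$
F(z)=\frac{1+2\epsilon z^2}{V+2\epsilon z^2}-\sum_{o_1,\dots,o_n}\widehat\psi_1(o_1,\dots,o_n)\left\{\prod_{j=1}^nQ_{z,1}(o_j)-\prod_{j=1}^nQ_{z,0}(o_j)\right\}. \tag{3}
$$
This is a rational function of $z^2$ with real coefficients. We now let $z=u+iv$ range over the strip $0\le v\le L$. There
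$$
\operatorname{Re}W=V+2\epsilon(u^2-v^2)\ \ge\ r-2\epsilon L^2=8n\epsilon L,
$$
so $F$ has no pole in the strip.

At $z=i$ the treated weight $\epsilon+\epsilon z^2$ is zero. Thus $Q_{i,1}=Q_{i,0}$, the sum in (3) vanishes, and
$$
F(i)=\frac{1-2\epsilon}{V-2\epsilon}\ \ge\ \frac{1-2\epsilon}{V}. \tag{4}
$$

Next we bound $F$ on the strip. For either value of $s_k$, the triangle inequality applied to the numerators in (2) gives
$$
\sum_o|Q_{z,s_k}(o)|\le\frac{V+2\epsilon|z|^2}{|W|}=\frac{\operatorname{Re}W+4\epsilon v^2}{|W|}\le1+\frac{4\epsilon L^2}{8n\epsilon L}=1+\frac{L}{2n}.
$$
The first term of (3) equals $Q_{z,1}(k,1,1)+Q_{z,1}(k,0,0)$, so its modulus obeys the same bound. Since $|\widehat\psi_1|\le1$, it follows that throughout the strip
$$
|F(z)|\le\Big(1+\frac L{2n}\Big)+2\Big(1+\frac L{2n}\Big)^n\le3e^{L/2}. \tag{5}
$$

**Step 3: Summing over categories.** For real $u$, define
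$$
g(u)=\frac{2}{\pi(1+u^2)^2},\qquad h(u)=\cos(u+2\arctan u).
$$
The function $g$ is a probability density. Its second moment is $1$, because $\int(1+u^2)g(u)\,du=2$. The following lemma, proved in Appendix B, relates $F(i)$ to the values of $F$ on the real line.

**Lemma 1.** *Let $L\ge2$, and let $F$ be a rational function of $z^2$ with real coefficients. If $F$ has no pole and satisfies $|F|\le M$ on the strip $0\le\operatorname{Im}z\le L$, then*
$$
\left|\int_{\mathbb R}F(u)h(u)g(u)\,du-\frac{F(i)}{2e}\right|\le Me^{-L}.
$$

By (4), (5) and Lemma 1, the function (3) satisfies
$$
\int_{\mathbb R}F(u)h(u)g(u)\,du\ \ge\ \frac{1-2\epsilon}{2eV}-3e^{-L/2}. \tag{6}
$$

For $0\le k\le d-1$, define a prior $\Pi_k$ on $(t,s)$ as follows. The pairs $(t_\ell,s_\ell)$ are independent, each $t_\ell$ has density $g$, and
$$
\Pi_k(s_\ell=1\mid t_\ell)=\begin{cases}\{1+h(t_\ell)\}/2,&\ell\le k,\\ \{1-h(t_\ell)\}/2,&\ell>k.\end{cases}
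$$
Let $b_k$ be the mean of $B(t,s)$ under $\Pi_k$.

Passing from $\Pi_{k-1}$ to $\Pi_k$ adds $h(t_k)$ to the conditional probability of $s_k=1$, subtracts it from that of $s_k=0$, and changes nothing else. Hence $b_k-b_{k-1}$ is the left side of (6), averaged over the pairs with $\ell\neq k$. Under this averaging, $\mathbb E[V]=r+1+(d-2)(1+2\epsilon)\le r+2d$. Jensen's inequality $\mathbb E[1/V]\ge1/\mathbb E[V]$ then gives
$$
b_k-b_{k-1}\ \ge\ \frac{1-2\epsilon}{2e\,(r+2d)}-3e^{-L/2}.
$$
Summing over $k=1,\dots,d-1$ and using $b_{d-1}-b_0\le2\sup_{t,s}|B(t,s)|$ proves (1). $\qquad\square$

### A.2 Proof of Theorem 1

Let $\widehat\psi_1$ take values in $[0,1]$, and let $R$ be the supremum of its mean squared error over $\mathcal D(\epsilon)$.

Suppose first that $2\le d\le Cn\log n$, and apply Proposition 1 with $L=4\log n$. Then $r\le32n\log n$, so the expression in braces in (1) is at least
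$$
\frac{1-2\epsilon}{4e(16+C)\,n\log n}-\frac3{n^2}\ \ge\ \frac{1-2\epsilon}{8e(16+C)\,n\log n}
$$
for $n\ge n_0(\epsilon,C)$. The absolute bias is at most $\sqrt R$, and $d-1\ge d/2$. Therefore
$$
\sqrt R\ \ge\ \frac{1-2\epsilon}{32e(16+C)}\cdot\frac{d}{n\log n}.
$$

The term $1/n$ comes from the standard two-point argument in its second moment form (Brown and Low, 1996; Polyanskiy and Wu, 2019). Let $d\ge1$, $n\epsilon\ge1$ and $\delta=1/(2\sqrt{n\epsilon})$. Take $p_1=1$, $\pi_1=\epsilon$ and $\mu_{01}=0$, with $\mu_{11}=1/2$ under $\mathbb P$ and $\mu_{11}=1/2+\delta$ under $\mathbb P'$.

Under $\mathbb P$, the likelihood ratio $d\mathbb P'/d\mathbb P$ of one observation equals $1$ with probability $1-\epsilon$, and $1\pm2\delta$ with probability $\epsilon/2$ each. The likelihood ratio $\Lambda$ of the whole sample thus satisfies $\mathbb E_{\mathbb P}[\Lambda^2]=(1+4\epsilon\delta^2)^n\le e$. By the triangle and Cauchy–Schwarz inequalities,
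$$
\delta\ \le\ \mathbb E_{\mathbb P'}\big|\widehat\psi_1-\tfrac12-\delta\big|+\mathbb E_{\mathbb P}\big[\Lambda\,\big|\widehat\psi_1-\tfrac12\big|\big]\ \le\ (1+\sqrt e)\sqrt R .
$$
Since $4(1+\sqrt e)^2<29$, we obtain
$$
R\ \ge\ \frac1{29\,n\epsilon}. \tag{7}
$$

For $d\ge2$, the theorem follows by averaging the two lower bounds on $R$. For $d=1$ it follows from (7) alone, because $(n\log n)^{-2}\le1/n$ when $n\ge3$. $\qquad\square$

## B Proof of Auxiliary Results

### B.1 Proof of Lemma 1

Consider the kernel
$$
K(z)=\frac{2e^{iz}}{\pi(1+iz)(1-iz)^3}.
$$
For real $u$,
$$
K(u)=g(u)\,e^{iu}\,\frac{1+iu}{1-iu}=g(u)\,e^{i(u+2\arctan u)},
$$
so $\operatorname{Re}K(u)=h(u)g(u)$.

The only pole of $K$ in the strip is a simple pole at $z=i$, with residue $1/(4\pi ie)$. Also $|F(z)K(z)|\le M|\operatorname{Re}z|^{-4}$ in the strip. Apply the residue theorem on the rectangle with vertices $\pm U$ and $\pm U+iL$, and let $U\to\infty$. The integrals over the vertical sides tend to zero, leaving
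$$
\int_{\mathbb R}F(u)K(u)\,du=\frac{F(i)}{2e}+\int_{\mathbb R}F(u+iL)K(u+iL)\,du. \tag{8}
$$
For $z=u+iL$ we have $|e^{iz}|=e^{-L}$ and $|1\pm iz|^2=(1\mp L)^2+u^2\ge1+u^2$, since $L\ge2$. Hence $|K(u+iL)|\le e^{-L}g(u)$, and the last integral in (8) has modulus at most $Me^{-L}$. Since $F$ is real on the real line and at $i$, taking real parts in (8) completes the proof. $\qquad\square$
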